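\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Twisted statistics and the Pauli principle\\ at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many twisted fermions can occupy one orbital on the Moyal plane, for arbitrary states and any number of particles. If the momenta in the orbital do not exceed $K$, the maximal occupation number is $1+\frac12\theta K^2+O(\theta^2K^4)$ at low energies and is of exact order $\ln(\theta K^2)$ at high energies. Twisted fermions can therefore condense, but only at an exponential cost in energy. We also prove a Lieb--Thirring inequality and the stability of Coulomb matter for twisted wave functions, with constants independent of $\theta$.

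\vskip 0.2cm
\noindent{\bf Keywords}: Noncommutative geometry, Twisted statistics, Pauli principle\\[0.2cm]
{\bf PACS:} 11.10.Nx, 05.30.Fk
\end{abstract}

\section{Introduction}

Field theories on a noncommutative space, with $[x^i,x^j]=i\theta^{ij}$, become covariant under rotations and boosts once the coproduct of the symmetry algebra is twisted \cite{oeckl,chaichian,wess}. The twist also changes the statistics \cite{bal}. For the Schr\"odinger field, Chakraborty, Gangopadhyay, Ghosh Hazra and Scholtz \cite{cggs} showed that twisted Galilean covariance leads to the fermionic relations
\be
\begin{split}
u(k)u(q)&=-e^{ik\wedge q}\,u(q)u(k),\qquad k\wedge q=k_i\theta^{ij}q_j,\\
u(k)u^\dagger(q)&=-e^{-ik\wedge q}\,u^\dagger(q)u(k)+\delta(k-q).
\end{split}
\label{alg}
\ee
They computed the thermal correlation function of two free particles and found a contact value of order $\theta^2/\lambda^4$, where $\lambda$ is the thermal wavelength. From this they inferred that the violation of the Pauli principle is negligible at low energies. They also suggested that twisted matter may be much softer at high density, and left that regime open.

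The two particle calculation has since been repeated for the Voros product and in three dimensions \cite{voros,devi}. The first order interaction energy of the twisted electron gas was obtained in \cite{khan}, and Pauli forbidden atomic transitions have recently been reanalysed in \cite{bortolotti}. All these effects refer to observables built from the twisted field by ordinary products, and they disappear if the observables are twisted as well \cite{fiore}. We work in the setting of \cite{cggs}.

These calculations concern particular states. The Pauli principle, on the other hand, says that in \emph{every} state of \emph{any} number of particles an orbital $f$ is occupied at most once. Equivalently, the smeared annihilation operator $u(f)$ has norm one. For a general exchange phase, this holds for all normalised $f$ precisely when the phase is a negative semidefinite kernel \cite{liguori,bozejko}, and (\ref{alg}) fails that test. One is then left with the bosonic bound $N$ on the occupation number. Deformation theory \cite{rieffel,bls} shows that $u(f)$ is bounded if $f$ decays fast enough, through estimates that involve higher moments of $f$. To our knowledge, the true size of the violation was not known at either low or high energies.

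Here we determine it, in $d=2$ and $d=3$ spatial dimensions. Consider all normalised orbitals $f$ with momenta $|k|\le K$ and all states. Let $\nu_K$ be the supremum of the occupation number $\langle u^\dagger(f)u(f)\rangle$, and let $\mu_K$ be the supremum of the double occupation $\langle u^\dagger(f)^2u(f)^2\rangle$. Ordinary fermions have $\nu_K=1$ and $\mu_K=0$. With $\xi=\theta K^2$ and $J_n$ the Bessel functions, we prove for all $\xi>0$ that
\begin{gather}
1+J_1(\xi)\le\nu_K\le e^{\xi/2},\label{main1}\\
1-J_0(\xi)\le\mu_K\le\tfrac14e^{\xi}(e^{\xi}-1)^2,\label{main2}\\
0.19\,\ln(\xi/7)\le\nu_K\le\tfrac{64}{9}\ln(6\xi+2).\label{main3}
\end{gather}
The first two lines give the sharp low energy laws $\nu_K=1+\xi/2+O(\xi^2)$ and $\mu_K=\xi^2/4+O(\xi^3)$. The third says that $\nu_K$ is unbounded and grows exactly like a logarithm. We then show that the degeneracy pressure survives at every density, in the form of a Lieb--Thirring inequality \cite{lt} whose constant does not depend on $\theta$.

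Section 2 fixes the notation. In section 3 we reduce the problem to ordinary fermions coupled to finite matrices, and in section 4 we estimate the norms of such couplings. Sections 5 and 6 treat low and high energies. The degeneracy pressure and the stability of matter are the subject of section 7, and section 8 contains our conclusions. A reordering formula is proved in the Appendix.

\section{Mathematical preliminaries}

We consider spinless fermions with $\theta^{0i}=0$ and put $\hbar=2m=1$. The axes can be chosen so that
\be
k\wedge q=\theta\,(k_xq_y-k_yq_x),\qquad\theta>0 .
\ee
We write $k_\perp=(k_x,k_y)$ and $z(k)=k_x+ik_y$.

The Fock representation of (\ref{alg}) is $u(k)=c(k)e^{-\frac i2k\wedge P}$, where the $c(k)$ are ordinary fermionic modes and $P$ is the total momentum \cite{bal,khan}. For $f\in L^2(\mathbb R^d)$ we set $u(f)=\int\overline{f(k)}\,u(k)\,dk$, and likewise for $c(f)$. On an antisymmetric $N$ particle function $\Phi$,
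\be
(u(f)\Phi)(k_2,\dots,k_N)=\sqrt N\int dk\,\overline{f(k)}\,
e^{-\frac i2k\wedge(k_2+\dots+k_N)}\,\Phi(k,k_2,\dots,k_N).
\label{uf}
\ee
The twisted wave function of this state is $\Psi=\exp(-\frac i2\sum_{i<j}k_i\wedge k_j)\Phi$. It is characterised by the exchange rule
\be
\Psi(\dots,k,q,\dots)=-e^{-ik\wedge q}\,\Psi(\dots,q,k,\dots)
\label{exch}
\ee
for neighbouring arguments. In terms of $\Psi$, the operator $u(f)$ is $\sqrt N$ times the contraction of the first argument with $f$.

Operator norms are always understood as suprema over the $N$ particle sectors. The quantity of interest is
\be
\nu(f)=\|u(f)\|^2=\sup_{N}\ \sup_{\|\Psi\|=1}\langle\Psi|u^\dagger(f)u(f)|\Psi\rangle .
\ee
It has the following invariances, all visible from (\ref{uf}).
\begin{itemize}
\item Multiplying $f$ by a phase $e^{i\varphi(k)}$ is undone by multiplying $\Phi$ by $\prod_je^{i\varphi(k_j)}$. Hence $\nu(f)$ depends only on $|f|$. By complex conjugation it is also unchanged under $\theta\to-\theta$.
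\item Linear maps of $k_\perp$ with determinant one preserve $k\wedge q$, and so preserve $\nu$.
\item A shift of all momenta by $k_0$ multiplies the integrand in (\ref{uf}) by a phase depending on $k$ alone and a phase depending on $k_2,\dots,k_N$ alone. It therefore preserves the norm in each sector.
\end{itemize}

We shall also use a harmonic oscillator, with $[a,a^\dagger]=1$ and levels $|n\rangle$, and its Weyl operators
\be
W(k)=e^{iG(k)},\qquad G(k)=\sqrt{\theta/2}\,\big(z(k)\,a+\overline{z(k)}\,a^\dagger\big).
\ee
They satisfy
\be
W(k)W(q)=e^{\frac i2k\wedge q}\,W(k+q),\qquad\langle0|W(k)|0\rangle=e^{-\theta k_\perp^2/4}.
\label{weyl}
\ee
For a trace class operator $B$ one has the standard orthogonality relation \cite{folland}
\be
\int d\omega(y)\,W(y)BW(y)^\dagger=(\tr B)\,1,\qquad d\omega(y)=\frac{\theta}{2\pi}\,d^2y .
\label{orth}
\ee
In particular, the matrix elements $\langle n|W(y)|n'\rangle$ are orthonormal in $L^2(d\omega)$.

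\section{Reduction to ordinary fermions}

For a bounded family of operators $A(k)$ on an auxiliary Hilbert space we define
\be
X[f,A]=\int dk\,\overline{f(k)}\;c(k)\otimes A(k).
\ee
This is given on each sector by (\ref{uf}), with $A(k)$ in place of the exponential. Its norm is again unchanged when $f$ is multiplied by a phase.

\subsection{The twist as an oscillator}

The products $c(k)\otimes W(k)$ obey the relations (\ref{alg}). This link between twisted modes and Weyl operators is known \cite{grosse}, and we need only the inequality
\be
\|u(f)\|\le\|X[f,W]\|.
\label{osc}
\ee
To see it, let $(\widetilde W(k)\chi)(p)=e^{-\frac i2k\wedge p}\chi(p+k_\perp)$ on $L^2(\mathbb R^2)$. These operators obey the multiplication law in (\ref{weyl}). By the Stone--von Neumann theorem $\widetilde W$ is a multiple of $W$, so that $\|X[f,\widetilde W]\|=\|X[f,W]\|$. Fix a unit vector $\chi$ and define the isometry
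\be
(V\Phi)(k_1,\dots,k_N;p)=e^{\frac i2P\wedge p}\,\chi(p-P_\perp)\,\Phi(k_1,\dots,k_N),
\qquad P=\sum_jk_j .
\ee
With $P'=k_2+\dots+k_N$ we have
\[
-k\wedge p+(k+P')\wedge(p+k)=P'\wedge p-k\wedge P' .
\]
This gives $X[f,\widetilde W]V=Vu(f)$, and (\ref{osc}) follows.

\subsection{Truncation of the oscillator}

Let $\Pi$ be the projector on the lowest $r$ levels, and put
\be
T=\frac1{\mathcal N}\sum_{n=0}^{r-1}(r-n)|n\rangle\langle n|,\qquad
\mathcal N^2=\frac{r(r+1)(2r+1)}6,
\ee
so that $\tr T^2=1$. We define
\be
h(k)=\tr\big(TW(k)TW(k)^\dagger\big).
\ee
In the Hilbert--Schmidt norm,
\[
2\big(1-h(k)\big)=\|T-W(k)TW(k)^\dagger\|_2^2\le\|[T,G(k)]\|_2^2
=\frac{\theta k_\perp^2}{\mathcal N^2}\sum_{n=0}^{r-1}(n+1).
\]
Hence
\be
h(k)\ge1-\frac{3\theta k_\perp^2}{4r+2}.
\label{hlow}
\ee
For $r=1$, (\ref{weyl}) gives the exact value $h(k)=e^{-\theta k_\perp^2/2}$.

Now write $T_y=W(y)TW(y)^\dagger$ and $\Pi_y=W(y)\Pi W(y)^\dagger$. Conjugations by $W(y)$ and by $W(k)$ commute, so (\ref{orth}) yields
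\be
\int d\omega(y)\,T_y^2=1,\qquad\int d\omega(y)\,T_yW(k)T_y=h(k)W(k).
\ee
For vectors $\Xi$ and $\Xi'$ with $N$ and $N-1$ fermions, the Schwarz inequality then gives
\be
\begin{split}
|\langle\Xi',X[gh,W]\,\Xi\rangle|
&=\Big|\int d\omega(y)\,\langle T_y\Xi',X[g,W]\,T_y\Xi\rangle\Big|\\
&\le\sup_y\|\Pi_yX[g,W]\Pi_y\|\;\|\Xi'\|\,\|\Xi\| .
\end{split}
\ee
The same inequality shows that the integrals over $y$ and $k$ converge absolutely and may be interchanged. The norm on the right is independent of $y$, because $W(y)^\dagger W(k)W(y)=e^{ik\wedge y}W(k)$ only changes the phase of $g$. Together with (\ref{osc}) this proves
\be
\|u(f)\|\le\big\|X[f/h,\Pi W\Pi]\big\|
\label{key}
\ee
for every $r$ such that $f/h$ is square integrable. The right hand side involves only ordinary fermions and $r\times r$ matrices.

\section{Norms of matrices with fermionic entries}

Let $A(k)$ be $r\times r$ matrices and let $e_{ab}$ be the matrix units. Then
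\be
X[g,A]=\sum_{a,b}c(g_{ab})\otimes e_{ab},\qquad g_{ab}=g\,\overline{A_{ab}} .
\label{entries}
\ee
We derive two bounds on this operator.

\subsection{Entries with a bounded Gram matrix}

Consider first $Y=\sum c_{ab}\otimes e_{ab}$ with $r^2$ orthonormal modes $c_{ab}$. Its norm follows from a standard Casimir calculation; see \cite{shl} for a recent study of such matrices. We have
\[
Y^\dagger Y=\sum_{b,b'}E_{bb'}\otimes e_{bb'},\qquad E_{bb'}=\sum_ac^\dagger_{ab}c_{ab'} .
\]
The $E_{bb'}$ represent $gl(r)$. Since $0\le E_{bb}\le r$, every highest weight $\ell$ that occurs has $\ell_i\le r$.

The Casimir operator $\sum E_{bb'}E_{b'b}$ has the value $C_\ell=\sum_i\ell_i(\ell_i+r+1-2i)$. Let $gl(r)$ act on $\mathbb C^r$ by the dual representation $E_{bb'}\mapsto-e_{b'b}$. On the tensor product the Casimir operator then equals $C_\ell+r-2Y^\dagger Y$. The highest weights of this product are obtained by lowering one $\ell_i$ by one, which changes $C_\ell$ by $2i-2\ell_i-r$. Every eigenvalue of $Y^\dagger Y$ is therefore of the form $\ell_i+r-i$, and $\|Y\|^2\le2r-1$.

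Suppose now that the Gram matrix of the functions $g_{ab}$ is at most $\Lambda$ times the identity. Choose vectors $g'_{ab}$ in a second Hilbert space so that the $\Lambda^{-1/2}(g_{ab}\oplus g'_{ab})$ are orthonormal. On the original Fock space $c(g_{ab}\oplus g'_{ab})$ acts as $c(g_{ab})$. Consequently
\be
\|X[g,A]\|^2\le(2r-1)\,\Lambda .
\label{gram}
\ee

\subsection{A logarithmic bound}

We now show that if $\|A(k)\|\le1$ for all $k$, then
\be
\|X[g,A]\|^2\le4\ln(2r)\,\|g\|^2 .
\label{log}
\ee
The number of fermionic modes does not enter. The idea is that reversing products of fermions acts much like multiplying each fermion by $i$, a fact familiar from fermionic partial transposition \cite{eisler,shapourian}. Reversal thus turns a growing exponential into an oscillating one, while it can change a norm by at most a factor $r$.

Let $\|g\|=1$. The operator (\ref{entries}) depends continuously on the $g_{ab}\in L^2$, so we may assume that $A(k)$ takes finitely many values $A_1,\dots,A_n$. Then
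\[
X=\sum_{j=1}^n\sqrt{p_j}\;c_j\otimes A_j,\qquad\sum_jp_j=1,
\]
with orthonormal modes $c_j$. Put $b_j=c_j$, $b_{-j}=c_j^\dagger$, $A_{-j}=A_j^\dagger$ and $p_{-j}=p_j$, and define
\be
H=X+X^\dagger=\sum_\alpha\sqrt{p_\alpha}\;b_\alpha\otimes A_\alpha,\qquad
\{b_\alpha,b_\beta\}=\delta_{\alpha,-\beta}.
\ee
If $\hat N$ is the number operator, $X$ is the average of $e^{i\varphi}e^{i\varphi\hat N}He^{-i\varphi\hat N}$ over $\varphi$. Hence $\|X\|\le\|H\|$.

Let $R$ be the linear map that reverses the order of every product of $b$'s. It is well defined, since the anticommutation relations are invariant under reversal, and it commutes with the adjoint. If $\tau$ is the transposition of $r\times r$ matrices, then $R\otimes\tau$ is a $*$-antiautomorphism and preserves the norm.

The map $1\otimes\tau$ has norm at most $r$. Indeed, a block matrix $B$ is the sum of $r$ cyclic diagonals, and the norm of each, before or after transposition, is the largest norm of its blocks. Thus $\Gamma=R\otimes1$ has norm at most $r$. Since $\Gamma^2=1$,
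\be
\|B\|\le r\,\|\Gamma(B)\| .
\label{pt}
\ee

We apply this to $B=\cosh sH$ with $s\ge0$. We have
\be
\Gamma(H^m)=\sum_{\alpha_1,\dots,\alpha_m}\sqrt{p_{\alpha_1}\cdots p_{\alpha_m}}\;
b_{\alpha_m}\cdots b_{\alpha_1}\otimes A_{\alpha_1}\cdots A_{\alpha_m}.
\label{rev}
\ee
The original order of the $b$'s is restored by the formula
\be
b_{\alpha_m}\cdots b_{\alpha_1}=(-1)^{m(m-1)/2}\sum_\sigma
(-1)^{|\sigma|+{\rm cr}(\sigma)+{\rm en}(\sigma)}
\prod_{(a,b)\in\sigma}\delta_{\alpha_a,-\alpha_b}\prod_{l\ {\rm unpaired}}b_{\alpha_l},
\label{wick}
\ee
which is proved in the Appendix. Here $\sigma$ runs over all sets of disjoint pairs $a<b$ in $\{1,\dots,m\}$, and the last product is in increasing order. The number of pairs is $|\sigma|$ and the number of crossings between pairs is ${\rm cr}(\sigma)$. Finally, ${\rm en}(\sigma)$ counts the triples $a<l<b$ with $(a,b)\in\sigma$ and $l$ unpaired.

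Insert (\ref{wick}) in (\ref{rev}) for even $m$, where the prefactor equals $i^m$. If $|\sigma|=q$, the $2q$ paired positions cut the remaining ones into runs of lengths $m_0,\dots,m_{2q}$. After summation over its label, each unpaired position gives a factor $H$. Each paired position opens or closes one pair, so the number of pairs enclosing the run $l$ has the parity of $l$. That run therefore contributes $((-1)^lH)^{m_l}$. The sums over the $m_l$ exponentiate by means of
\[
\frac{s^m}{m!}=\int_{\Delta_q}dt\,\prod_{l=0}^{2q}\frac{t_l^{m_l}}{m_l!},\qquad
\Delta_q=\Big\{t_l\ge0,\ \sum_{l=0}^{2q}t_l=s\Big\}.
\]
All series converge absolutely. Using $i^{2q}(-1)^q=1$, we find $\Gamma(\cosh sH)=\frac12(F_++F_-)$ with
\be
\begin{split}
F_\pm=\sum_{q\ge0}\sum_\sigma(-1)^{{\rm cr}(\sigma)}\sum_\alpha\prod_{(a,b)\in\sigma}p_{\alpha_a}
\int_{\Delta_q}dt\;&e^{\pm it_0H}A_{\alpha_1}e^{\mp it_1H}A_{\alpha_2}\cdots\\
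&\cdots A_{\alpha_{2q}}e^{\pm it_{2q}H}.
\end{split}
\ee
Now $\sigma$ runs over the complete pairings of $\{1,\dots,2q\}$, the labels obey $\alpha_b=-\alpha_a$ on each pair, and $A_\alpha$ stands for $1\otimes A_\alpha$. The term $q=0$ is $e^{\pm isH}$.

Every integrand has norm at most one. There are $(2q)!/(2^qq!)$ pairings, the weights of each sum to $2^q$, and $\Delta_q$ has measure $s^{2q}/(2q)!$. Hence $\|F_\pm\|\le\sum_qs^{2q}/q!=e^{s^2}$. By (\ref{pt}),
\be
\tfrac12e^{s\|H\|}\le\|\cosh sH\|\le r\,e^{s^2}.
\ee
The choice $s=\|H\|/2$ gives $\|H\|^2\le4\ln(2r)$, which proves (\ref{log}).

\section{Occupation numbers at low energies}

Take $r=1$ in (\ref{key}). The right hand side is then the norm of the ordinary operator $c(fe^{\theta k_\perp^2/4})$, so that
\be
\nu(f)\le\int dk\,|f(k)|^2\,e^{\theta k_\perp^2/2}.
\label{gauss}
\ee
This gives the upper bound in (\ref{main1}).

For the double occupation, the first relation in (\ref{alg}) gives
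\be
u(f)^2=\frac12\int dk\,dq\,\overline{f(k)f(q)}\,\big(1-e^{-ik\wedge q}\big)\,u(k)u(q).
\ee
We expand the exponential, using $k\wedge q=\frac{\theta}{2i}\big(\overline{z(k)}z(q)-z(k)\overline{z(q)}\big)$. At order $m$ there are $2^m$ terms $u(Mf)u(M'f)$, with coefficients of modulus $(\theta/2)^m/m!$, where $M$ and $M'$ are monomials of degree $m$ in $z$ and $\bar z$. If $f$ is normalised and supported in $|k|\le K$, each factor has norm at most $K^me^{\xi/4}$ by (\ref{gauss}). Thus $\|u(f)^2\|\le\frac12e^{\xi/2}(e^\xi-1)$, which is the upper bound in (\ref{main2}).

Two particles suffice for the lower bounds. For normalised $f$ and $\phi$, (\ref{alg}) gives
\be
\|u^\dagger(f)u^\dagger(\phi)|0\rangle\|^2
=1-\int dk\,dq\,\overline{f(k)}\phi(k)\,f(q)\overline{\phi(q)}\,e^{-ik\wedge q}.
\label{two}
\ee
The left hand side is at most $\nu(f)$, and for $\phi=f$ it is at most $\|u(f)^2\|^2$. Let $|f|^2$ concentrate uniformly on the circle $|k_\perp|=K$ (with $k_z=0$ if $d=3$). For $\phi=zf/|z|$ the integral tends to
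\[
\frac1{2\pi}\int_0^{2\pi}d\varphi\;e^{i\varphi+i\xi\sin\varphi}=-J_1(\xi),
\]
and for $\phi=f$ it tends to $J_0(\xi)$. This completes the proof of (\ref{main1}) and (\ref{main2}).

The same argument gives the leading term for each individual orbital. Let $f$ be normalised and compactly supported, and let $\Sigma$ be the covariance matrix of $k_\perp$ in the distribution $|f|^2$. By the invariances of section 2, we may assume that $k_\perp$ has mean zero and that $\Sigma$ is $v=\sqrt{\det\Sigma}$ times the identity. Then (\ref{gauss}) reads $\nu(f)\le1+\theta v+O(\theta^2)$. In (\ref{two}) take $\phi=zf/\sqrt{2v}$. The term of order zero in the integral vanishes. Since $\langle zk_x\rangle=v$ and $\langle zk_y\rangle=iv$, the term of first order is $-\theta v$. Therefore
\be
\nu(f)=1+\theta\sqrt{\det\Sigma}+O(\theta^2).
\label{first}
\ee

To compare with \cite{cggs}, let $\psi(x)=(2\pi)^{-d/2}\int e^{ikx}u(k)\,dk$ and consider any state in which all momenta are at most $K$. On it $\psi(x)$ acts as $\sqrt{n_K}\,u(f_x)$, where $f_x$ is a normalised orbital and $n_K$ is the density of the filled Fermi sea of radius $K$. Hence
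\be
\langle\psi^\dagger(x)^2\psi(x)^2\rangle\le n_K^2\,\mu_K=n_K^2\Big(\frac{\theta^2K^4}{4}+O(\theta^3K^6)\Big).
\ee
The quadratic suppression found in \cite{cggs} for two thermal particles thus holds for every such state, and it cannot be overcome by adding particles. The excess occupation (\ref{first}), however, is already of first order in $\theta$.

\section{Occupation numbers at high energies}

\subsection{Upper bound}

Let $f$ be normalised and supported in $|k|\le K$, and choose $r=\lceil3\xi\rceil$. By (\ref{hlow}) we have $h\ge3/4$ on the support of $f$. Equations (\ref{key}) and (\ref{log}) then give
\be
\nu(f)\le\frac{16}9\cdot4\ln(2r)\le\frac{64}9\ln(6\xi+2),
\label{up}
\ee
which is the upper bound in (\ref{main3}). For large $\xi$, the choice $r=\lceil\xi\ln\xi\rceil$ improves this to $(4+o(1))\ln\xi$.

A sharp cutoff is not essential. Let $f$ be normalised with kinetic energy $\int k^2|f|^2=K^2$. Split it into the part with $|k|\le K$ and the parts with $2^{l-1}K<|k|\le2^lK$ for $l\ge1$. The $l$th part has norm at most $2^{1-l}$. Applying (\ref{up}) to each part and using the triangle inequality, we obtain
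\be
\nu(f)\le C\ln\Big(2+\theta\int dk\,k^2|f(k)|^2\Big)
\label{energy}
\ee
with a numerical constant $C$.

\subsection{Condensed states}

For the lower bound we choose momenta for which the twist almost cancels the fermionic sign. Let $L\ge3$ be an odd integer, and let $j$ run in unit steps over the $n$ values $-\frac{n-1}2,\dots,\frac{n-1}2$. In the plane $k_z=0$ put
\be
k_j=\sqrt{\pi/\theta}\,\big(L^{-j},L^{j}\big),\qquad
k_i\wedge k_j=\pi\big(L^{j-i}-L^{i-j}\big).
\label{points}
\ee
For $i<j$ this is an odd multiple of $\pi$, up to an exponentially small error.

Let $\phi_j$ be disjoint normalised wave packets around the $k_j$, and write $c_j=c(\phi_j)$ and $u_j=u(\phi_j)$. We compute in the limit of vanishing width. For fixed $n$ the phase in (\ref{uf}) converges uniformly to its value at the centres, so all matrix elements below converge. For a subset $S=\{j_1<\dots<j_N\}$ define
\be
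|S\rangle=\exp\Big(\frac{i\pi}2\sum_{\substack{i,j\in S\\ i<j}}L^{j-i}\Big)\,
c^\dagger_{j_1}\cdots c^\dagger_{j_N}|0\rangle .
\ee
When $u_j$ removes the particle $j$, each other particle $i$ contributes a factor. With $m=|i-j|$, it is
\[
-e^{\frac{i\pi}2(L^m-L^{-m})}\quad(i<j),\qquad
e^{-\frac{i\pi}2(L^m-L^{-m})}\quad(i>j).
\]
Since $L$ is odd, $-e^{i\pi L^m/2}=e^{-i\pi L^m/2}$. In both cases this large phase is cancelled by the phase in the definition of $|S\rangle$. For $j\notin S$ we are left with $u_j|S\rangle=0$ and
\be
u_j|S\cup\{j\}\rangle=\prod_{i\in S}e^{i\epsilon_{ij}}\,|S\rangle,\qquad
\epsilon_{ij}=\frac\pi2\,{\rm sgn}(i-j)\,L^{-|i-j|}.
\label{hard}
\ee
Apart from the small phases $\epsilon_{ij}$, these are hard core bosons.

Take $L=3$ and $\Omega=2^{-n/2}\sum_S|S\rangle$. Then
\be
|\langle\Omega|u_j|\Omega\rangle|^2=\frac14\prod_{i\ne j}\cos^2\frac{\epsilon_{ij}}2
\ge\frac14\Big(1-2\sum_{m\ge1}\frac{\pi^2}{16\cdot9^m}\Big)
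=\frac14\Big(1-\frac{\pi^2}{64}\Big)>0.211 .
\ee
For the normalised orbital $f\propto\sum_j\langle\Omega|u_j|\Omega\rangle\,\phi_j$ it follows that
\be
\nu(f)\ge|\langle\Omega|u(f)|\Omega\rangle|^2=\sum_j|\langle\Omega|u_j|\Omega\rangle|^2>0.211\,n .
\ee
The momenta satisfy $\theta k_j^2\le2\pi\,3^{n-1}<7\cdot3^{n-1}$. For $\xi\ge7$ we may therefore take $n=\lfloor\log_3(\xi/7)\rfloor+1$. As $0.211/\ln3>0.19$, this proves the lower bound in (\ref{main3}), which is trivial for $\xi<7$.

Two consequences are worth noting. First, by the uniform boundedness principle there are square integrable $f$ for which $u(f)$ is unbounded. Second, the condensation can be made complete. Let $L\to\infty$ in (\ref{hard}), and take $f=n^{-1/2}\sum_j\phi_j$ and the normalised sum of all $|S\rangle$ with $|S|=N$. The occupation of $f$ tends to
\be
\frac{(n-N+1)^2}{n}\binom n{N-1}\binom nN^{-1}=\frac{N(n-N+1)}n,
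\ee
which approaches $N$ for large $n$. Without a restriction on the energy, $N$ twisted fermions thus obey no better bound than $N$ bosons. By (\ref{energy}), the kinetic energy of such an orbital must be exponentially large in $N$.

\section{Degeneracy pressure and stability of matter}

The orbitals of the last section are concentrated on a very sparse set of momenta. The local density is governed by orbitals that fill a ball, and for these the logarithm is absent.

Let $f$ be supported in $|k_\perp|\le K$. Let $w(f)$ be the essential supremum over $k_\perp$ of $|f|^2$ if $d=2$, and of $\int|f|^2dk_z$ if $d=3$. For $\xi>2/9$ choose the integer $r\ge1$ with $9\xi\le4r+2<9\xi+4$. Then $2r-1<9\xi/2$, and (\ref{hlow}) gives $h\ge2/3$ on the support of $f$. By (\ref{orth}), the Gram matrix of the entries of $X[f/h,\Pi W\Pi]$ is at most $\frac94\cdot\frac{2\pi}\theta\,w(f)$. Equations (\ref{key}) and (\ref{gram}) now yield
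\be
\nu(f)\le\frac{81}4\,\pi K^2\,w(f).
\label{flat}
\ee
For $\xi\le2/9$ the same bound follows from (\ref{gauss}), since $\|f\|^2\le\pi K^2w(f)$. The parameter $\theta$ has dropped out.

Let $\Psi$ be a normalised $N$ particle wave function obeying (\ref{exch}), and let $\gamma_j$ be the reduced density matrix of its $j$th argument, with trace one. Because of the twist, the $\gamma_j$ need not coincide. The density $\langle\psi^\dagger(x)\psi(x)\rangle$ belongs to $N\gamma_1$, whereas the total position density of $|\Psi(x_1,\dots,x_N)|^2$ belongs to $\sum_j\gamma_j$. We treat both.

For fixed $k_1,\dots,k_{j-1}$, the function $\Psi$ obeys (\ref{exch}) in the remaining variables. Hence $(N-j+1)\langle f|\gamma_j|f\rangle\le\nu(f)$. For fixed $k_{j+1},\dots,k_N$, it obeys (\ref{exch}) with $\theta\to-\theta$ in the variables $k_j,\dots,k_1$, taken in this order. Hence also $j\langle f|\gamma_j|f\rangle\le\nu(f)$. Adding the two inequalities gives $\langle f|\gamma_j|f\rangle\le2\nu(f)/(N+1)$, so that
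\be
\langle f|\gamma|f\rangle\le2\,\nu(f)\qquad\text{for both }\gamma=N\gamma_1\text{ and }\gamma=\sum_j\gamma_j .
\label{marg}
\ee
Since $|\Psi|^2$ is symmetric in the momenta, in both cases $\tr(k^2\gamma)$ is the kinetic energy $E_{\rm kin}=\sum_j\int|\nabla_j\Psi|^2$.

From here we follow the method of Rumin \cite{rumin}. Write $\gamma=\sum_n|\chi_n\rangle\langle\chi_n|$ and $\rho=\sum_n|\chi_n|^2$, and let $\chi_n^E$ be the part of $\chi_n$ with $k^2\le E$. Apply (\ref{flat}) and (\ref{marg}) to the function equal to $(2\pi)^{-d/2}e^{-ikx}$ for $k^2\le E$ and zero elsewhere. This gives
\be
\sum_n|\chi^E_n(x)|^2\le\beta_dE^{d/2},\qquad\beta_d=\frac{81}{8\pi^{d-1}}.
\ee
By the triangle inequality,
\[
E_{\rm kin}=\int_0^\infty dE\int dx\sum_n|\chi_n-\chi_n^E|^2
\ge\int dx\int_0^\infty dE\,\Big(\sqrt{\rho(x)}-\sqrt{\beta_dE^{d/2}}\Big)_+^2 .
\]
Carrying out the integral over $E$, we arrive at the Lieb--Thirring inequality
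\be
E_{\rm kin}\ge\kappa_d\int dx\,\rho(x)^{1+2/d},\qquad
\kappa_d=\frac{d^2\,\beta_d^{-2/d}}{(d+2)(d+4)},
\label{LT}
\ee
where $\kappa_2>1/20$ and $\kappa_3>1/4$. It holds for all $\theta$ and $N$, and for both definitions of the density. If $\rho$ is confined to a volume $\mathcal V$, H\"older's inequality gives $E_{\rm kin}/N\ge\kappa_d(N/\mathcal V)^{2/d}$. The soft core found in \cite{cggs} can therefore reduce the energy of compression by at most a constant factor, however high the density.

Finally let $d=3$, and add $M$ static nuclei of charge $Z>0$ at distinct points $R_a$. In units where the electron charge is one, the Coulomb energy is
\be
U=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{i,a}\frac Z{|x_i-R_a|}+\sum_{a<b}\frac{Z^2}{|R_a-R_b|}.
\ee
Baxter's inequality \cite{baxter,ls} states that $U\ge-Z'\sum_i1/D(x_i)$ pointwise, where $Z'=2Z+1$ and $D(x)=\min_a|x-R_a|$. We combine it with (\ref{LT}) for the total position density. For $\eta>0$ write $1/D\le\eta+(1/D-\eta)_+$, and use
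\[
\kappa\rho^{5/3}-t\rho\ge-\frac25\Big(\frac3{5\kappa}\Big)^{3/2}t^{5/2}\quad(t\ge0),\qquad
\int dx\,\Big(\frac1D-\eta\Big)_+^{5/2}\le\frac{5\pi^2M}{4\sqrt\eta}.
\]
With $\kappa=1/4$ and $\eta=4Z'$, and since $\frac{\pi^2}2(\frac35)^{3/2}<2.3$, we obtain
\be
E_{\rm kin}+\langle\Psi|U|\Psi\rangle\ge-4(2Z+1)^2\,(N+2.3\,M)
\label{stab}
\ee
for every normalised twisted wave function of finite kinetic energy. The binding energy is thus at most linear in the number of particles, uniformly in $\theta$ and in the positions of the nuclei.

We stress that (\ref{stab}) concerns the ordinary Coulomb energy evaluated on twisted wave functions. The normal ordered star product interaction of \cite{khan} is a different operator, and we make no claim about it.

\section{Conclusions}

We have replaced the two particle test of the Pauli principle by bounds that hold for all states and all particle numbers. At low energies the maximal occupation of an orbital exceeds one by $\theta K^2/2$ and the maximal double occupation is $\theta^2K^4/4$, to leading order. Both coefficients are sharp and are already attained by two particles. These statements concern occupation numbers. They do not bound transition rates between normalised states, such as those studied in \cite{bortolotti}.

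At high energies the maximal occupation grows like $\ln(\theta K^2)$, and arbitrarily many twisted fermions can share an orbital. Nevertheless the kinetic energy obeys a Lieb--Thirring inequality with the usual exponent, and the Coulomb energy of twisted wave functions is stable for every $\theta$.

The coefficient of the logarithm remains open. Our bounds place $\nu_K/\ln(\theta K^2)$ asymptotically between $0.19$ and $4$. We have also made no attempt to optimise the constants in (\ref{LT}) and (\ref{stab}).

\appendix
\section{Derivation of the reordering formula}

We prove (\ref{wick}) by induction on $m$, the case $m=1$ being trivial. Multiply the formula for $m-1$ from the left by $b_{\alpha_m}$. Consider the term belonging to $\sigma$. Let $I$ be its set of unpaired positions and $B_I$ the corresponding ordered product. Then $|I|\equiv m-1$ modulo two, and the anticommutation relations give
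\be
b_{\alpha_m}B_I=(-1)^{m-1}\Big(B_I\,b_{\alpha_m}
-\sum_{l\in I}(-1)^{\#\{l'\in I:\,l'>l\}}\,\delta_{\alpha_l,-\alpha_m}\,B_{I\setminus\{l\}}\Big).
\ee
The factor $(-1)^{m-1}$ changes $(-1)^{(m-1)(m-2)/2}$ into $(-1)^{m(m-1)/2}$.

In the first term the position $m$ is unpaired. It lies inside no pair, so $|\sigma|$, ${\rm cr}$ and ${\rm en}$ are unchanged.

In the other terms the pair $(l,m)$ is added to $\sigma$, and the explicit minus sign accounts for the increase of $|\sigma|$. Each old pair enclosing $l$ previously contributed one to ${\rm en}$ through $l$. It now contributes one to ${\rm cr}$ instead, by crossing $(l,m)$. The new pair encloses exactly the unpaired positions $l'>l$, which accounts for the remaining sign.

Every set of disjoint pairs in $\{1,\dots,m\}$ arises exactly once in this way, and (\ref{wick}) follows.

\end{document}
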